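\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ddr}{\frac{\mathrm{d}}{\mathrm{d}r}}
\newcommand{\domain}{Q(\Omega)}
\newcommand{\energy}{\mathcal{E}}
\newcommand{\calib}{\mathcal{C}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\admissible}{\mathcal{A}}
\newcommand{\region}{\mathcal{G}}

\numberwithin{equation}{section}

\title[Nonlocal calibrations by truncation]{Calibrations for general nonlocal functionals by truncation of the competitor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

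\begin{abstract}
In this note we give a short proof of the theorem of Cabr\'e, Erneta, and Felipe-Navarro that a field of extremals of a nonlocal elliptic functional produces a calibration, and hence consists of minimizers.

We truncate the competitor between two leaves and let these leaves move apart. The truncation moves only where it touches one of them, and at such points ellipticity says that the energy grows at least as fast as the calibration. The second expression for the calibration, on which the original proof rests, is no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

By a classical principle of Weierstrass, a critical point of an elliptic functional is a minimizer if it belongs to a foliation by critical points. Cabr\'e, Erneta, and Felipe-Navarro~\cite{CEF2} extended this principle, together with the calibration behind it, to the nonlocal energies
\begin{equation}\label{energy}
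\energy(w) := \frac12 \iint_{\domain} G(x,y,w(x),w(y)) \d x \d y .
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain, $\Omega^c=\R^n\setminus\Omega$, and $\domain$ is the set of pairs $(x,y)\in\R^n\times\R^n$ with at least one entry in $\Omega$. The Lagrangian is \emph{pairwise symmetric},
\begin{equation}\label{symmetry}
G(x,y,a,b)=G(y,x,b,a),
\end{equation}
and \emph{elliptic}, by which we mean that
\begin{equation}\label{ellipticity}
b\mapsto \partial_a G(x,y,a,b) \quad\text{is nonincreasing.}
\end{equation}
When the mixed derivative exists, this is the hypothesis $\partial^2_{ab}G\le 0$ of~\cite{CEF2}. The Euler-Lagrange operator of $\energy$ is
\[
\op(w)(x) := \int_{\R^n}\partial_a G(x,y,w(x),w(y)) \d y .
\]

Our purpose is to deduce the main theorem of~\cite{CEF2} from one elementary fact: if a function $v$ touches a function $u$ from below at $x$, then the integrand of $\op(v)(x)$ is at least that of $\op(u)(x)$. This is just a restatement of~\eqref{ellipticity}.

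\subsection{Examples}

The model is, for $s\in(0,1)$ and $F\in C^1(\R)$,
\begin{equation}\label{model}
G(x,y,a,b)=\frac{c_{n,s}}{2}\,\frac{|a-b|^2}{|x-y|^{n+2s}}
-\frac{\mathbf{1}_{\Omega\times\Omega}(x,y)}{|\Omega|}\big(F(a)+F(b)\big),
\end{equation}
which gives $\op(w)=(-\Delta)^s w-F'(w)$ in $\Omega$. The first term may be replaced by any pairwise symmetric $g(x,y,a-b)$ which is convex in $a-b$. One obtains in this way the fractional $p$-Dirichlet energy, the fractional perimeter of subgraphs, and the nonlocal total variation. Convolution terms $-K(x-y)\,ab$, with $K\ge0$ even, are elliptic too.

\subsection{Calibrations and fields of extremals}

We use the terminology of~\cite{CEF2}.

\begin{definition}\label{def:calib}
Let $\energy$ and $\calib$ be real functionals on a class $\admissible$ of functions, and let $u\in\admissible$. A \emph{competitor} of $u$ is any $w\in\admissible$ with $w=u$ in $\Omega^c$. Suppose that
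\begin{enumerate}[leftmargin=3.5em]
\item[($\calib1$)] $\calib(u)=\energy(u)$;
\item[($\calib2$)] $\calib(w)\le\energy(w)$ for every competitor $w$.
\end{enumerate}
Then $\calib$ is called a \emph{null-Lagrangian}, respectively a \emph{calibration}, for $\energy$ and $u$ if
\begin{enumerate}[leftmargin=3.5em]
\item[($\calib3$)] $\calib(u)=\calib(w)$ for every competitor $w$, respectively
\item[($\calib3'$)] $\calib(u)\le\calib(w)$ for every competitor $w$.
\end{enumerate}
\end{definition}

In either case $u$ minimizes $\energy$ among its competitors, since
\begin{equation}\label{minimality}
\energy(u)=\calib(u)\le\calib(w)\le\energy(w).
\end{equation}

\begin{definition}\label{def:field}
Let $I\subset\R$ be any interval. A \emph{field} is a family $\{u^t\}_{t\in I}$ of real functions on $\R^n$ such that $u^t(x)$ is continuous in $(x,t)$ and, for each fixed $x$, is $C^1$ and strictly increasing in $t$.
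\end{definition}

The graphs of the \emph{leaves} $u^t$ fill the region $\region:=\{(x,u^t(x)) : x\in\R^n,\ t\in I\}$. For $(x,\lambda)\in\region$, we denote by $t(x,\lambda)$ the only $t\in I$ with $u^t(x)=\lambda$. It is continuous and increasing in $\lambda$.

Nonlocal calibrations were introduced by Cabr\'e~\cite{Cabre} and Pagliari~\cite{Pagliari} in the study of nonlocal perimeters. The model~\eqref{model} was then treated in~\cite{CEF1}, and the general energy~\eqref{energy} in~\cite{CEF2}.

\subsection{Main result}

Given a field and $t_0\in I$, the functional found in~\cite{CEF2} is
\begin{equation}\label{calibration}
\calib(w):=\energy(u^{t_0})+\iint_{\domain}\int_{u^{t_0}(x)}^{w(x)}
\partial_a G(x,y,u^t(x),u^t(y))\big|_{t=t(x,\lambda)}\d\lambda\d x\d y .
\end{equation}
It acts on a class $\admissible\ni u^{t_0}$ of functions with graph in $\region$.

Since no growth condition is placed on $G$, the theorem in~\cite{CEF2} is stated for ``sufficiently regular'' data, meaning that the expressions in its proof converge and that integrals can be interchanged. We need only the following instances of that assumption, all of which are also used in~\cite{CEF2}.
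\begin{enumerate}[label=(R\arabic*),leftmargin=3.5em]
\item\label{R1} For almost every $(x,y)$, the Lagrangian is $C^1$ in $(a,b)$.
\item\label{R2} For $w\in\admissible$, the integrals over $\domain$ in \eqref{energy} and \eqref{calibration} converge.
\item\label{R3} If $w$ is a competitor of $u^{t_0}$, one may integrate first in $y$ in~\eqref{calibration}.
\end{enumerate}
In a statement about another leaf, \ref{R2} and \ref{R3} refer to that leaf and its competitors. Condition~\ref{R3} is Fubini's theorem when the triple integral converges absolutely. We also allow principal values, that is, limits of integrals over $\{|x-y|>\varepsilon\}$; see Appendix~\ref{app:pv}. Lagrangians with corners, such as that of the total variation, are covered by the same proof; see Appendix~\ref{app:tv}.

\begin{theorem}[{\cite[Theorem~1.3]{CEF2}}]\label{thm:main}
Let $G$ satisfy \eqref{symmetry} and \eqref{ellipticity}, let $\{u^t\}_{t\in I}$ be a field, and let $t_0\in I$. Assume the regularity conditions {\rm\ref{R1}--\ref{R3}}. Then, with $u=u^{t_0}$:
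\begin{enumerate}[label={\rm(\alph*)}]
\item The functional \eqref{calibration} has properties $(\calib1)$ and $(\calib2)$.
\item If $\op(u^t)\ge0$ in $\Omega$ for $t\ge t_0$, and $\op(u^t)\le0$ in $\Omega$ for $t\le t_0$, then $(\calib3')$ holds. Thus $\calib$ is a calibration, and $u^{t_0}$ minimizes $\energy$ among its competitors.
\item If $\op(u^t)=0$ in $\Omega$ for all $t\in I$, then $(\calib3)$ holds. Thus $\calib$ is a null-Lagrangian. Moreover, every leaf $u^t$ minimizes $\energy$ among its own competitors.
\end{enumerate}
\end{theorem}

Properties $(\calib1)$, $(\calib3)$, and $(\calib3')$ are built into formula~\eqref{calibration}, and we verify the last two as in~\cite{CEF2}. The substance of the theorem is the inequality $\calib\le\energy$.

The only earlier proof of this inequality that we know has two stages. First, a second expression for $\calib$ is derived by changing variables, symmetrizing, splitting an integral, and recognizing an exact derivative \cite[Lemma~2.2]{CEF2}. Then, for each pair $(x,y)$, the integrand of $\energy(w)$ is expanded around the leaf through $(x,w(x))$, and the two resulting remainders are compared \cite[Proposition~2.5]{CEF2}.

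We replace both stages by one deformation of $u^{t_0}$ into $w$. When $I=\R$, it is
\[
w_r=\max\big\{u^{t_0-r},\,\min\{w,u^{t_0+r}\}\big\},\qquad r\ge0 .
\]
The first variation of $\energy$ at $w_r$ involves $\op(w_r)(x)$, while that of $\calib$ involves $\op(u^t)(x)$, where $u^t$ is the leaf through $(x,w_r(x))$. Now, $w_r$ rises only where it touches a leaf from below, and it falls only where it touches a leaf from above. Hence $\energy(w_r)-\calib(w_r)$, which starts at zero, can only increase. We carry out this argument on the integrands, so that the truncations need not be admissible.

The ingredients have precedents. Comparison at a contact point is the basis of the sliding proof of minimality; see \cite{PSV} and \cite[Appendix~A]{CEF2}. That proof slides the leaves onto a minimizer, whose existence and regularity must be known, and it gives no calibration. Here the leaves cut through an arbitrary competitor. Moreover, \eqref{ellipticity} says that $G$ is submodular in $(a,b)$, and our truncation is a continuous, two-sided version of the argument behind Edmonds' greedy algorithm~\cite{Edmonds}, in which a set is intersected with the members of a chain. A related subgradient inequality for submodular perimeters is due to Chambolle, Morini, and Ponsiglione~\cite{CMP}. Finally, for a fixed pair $(x,y)$, inequality~\eqref{pointwise} below is the one satisfied by the Kantorovich potentials of a monotone transport on the line; see Bach~\cite{Bach} for the link between transport and submodularity. We use no result from these works.

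\subsection{Outline of the article}

Section~\ref{section:proof} contains the whole proof of Theorem~\ref{thm:main}. The appendices concern only the regularity conditions: Appendix~\ref{app:pv} verifies them for the fractional Laplacian, and Appendix~\ref{app:tv} relaxes~\ref{R1}.

\section{The calibration properties}\label{section:proof}

After translating the parameter, we may take $t_0=0$. For any function $v$ with graph in $\region$, set
\[
c_v(x,y):=\int_{u^0(x)}^{v(x)}\partial_a G\big(x,y,\lambda,u^{t(x,\lambda)}(y)\big)\d\lambda .
\]
Since $u^{t(x,\lambda)}(x)=\lambda$, definition~\eqref{calibration} reads
\begin{equation}\label{calibration:short}
\calib(w)=\energy(u^0)+\iint_{\domain}c_w(x,y)\d x\d y .
\end{equation}

We first prove that $\calib$ lies below the energy. Neither the equation nor the exterior condition plays a role here.

\begin{proposition}\label{prop:below}
Let $G$ satisfy \eqref{symmetry} and \eqref{ellipticity}, let $\{u^t\}_{t\in I}$ be a field, and assume {\rm\ref{R1}} and {\rm\ref{R2}}. Then $\calib(w)\le\energy(w)$ for all $w\in\admissible$.
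\end{proposition}

\begin{proof}
Let $\theta(x):=t(x,w(x))$. For $r\ge0$, define
\[
\theta_r:=\max\{-r,\min\{\theta,r\}\}
\qquad\text{and}\qquad
w_r(x):=u^{\theta_r(x)}(x).
\]
Note that $\theta_r(x)$ belongs to $I$, since it lies between $0$ and $\theta(x)$. For each $x$, the function $r\mapsto w_r(x)$ is continuous and piecewise $C^1$. It starts at $u^0(x)$ and equals $w(x)$ for $r\ge|\theta(x)|$. We write $\dot w_r(x)$ for its derivative.

For $r>0$ with $r\neq|\theta(x)|$, we have
\begin{equation}\label{touching}
\begin{split}
\ddr\, c_{w_r}(x,y)
&=\partial_a G\big(x,y,w_r(x),u^{\theta_r(x)}(y)\big)\,\dot w_r(x)\\
&\le\partial_a G\big(x,y,w_r(x),w_r(y)\big)\,\dot w_r(x).
\end{split}
\end{equation}
Indeed, if $\dot w_r(x)>0$, then $\theta_r(x)=r\ge\theta_r(y)$, and so $u^{\theta_r(x)}(y)\ge w_r(y)$. If $\dot w_r(x)<0$, then $\theta_r(x)=-r\le\theta_r(y)$, and so $u^{\theta_r(x)}(y)\le w_r(y)$. In both cases the inequality is~\eqref{ellipticity}.

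On the other hand, by the chain rule and~\eqref{symmetry},
\begin{equation}\label{chain}
\begin{split}
\ddr\, G(x,y,w_r(x),w_r(y))
&=\partial_a G\big(x,y,w_r(x),w_r(y)\big)\,\dot w_r(x)\\
&\quad+\partial_a G\big(y,x,w_r(y),w_r(x)\big)\,\dot w_r(y).
\end{split}
\end{equation}
By~\eqref{touching}, this is at least $\ddr\{c_{w_r}(x,y)+c_{w_r}(y,x)\}$. Integrating in $r$ from $0$ to $\max\{|\theta(x)|,|\theta(y)|\}$, we get
\begin{equation}\label{pointwise}
G(x,y,w(x),w(y))-G(x,y,u^0(x),u^0(y))\ge c_w(x,y)+c_w(y,x).
\end{equation}
We now integrate over $\domain\cap\{|x-y|>\varepsilon\}$, which is symmetric in $x$ and $y$, divide by $2$, and let $\varepsilon\to0$. The result is $\energy(w)-\energy(u^0)\ge\iint_{\domain}c_w$, which by~\eqref{calibration:short} is the claim.
\end{proof}

The remaining properties are read off from the definition of $\calib$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
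(a) Since $c_{u^0}=0$, we have $(\calib1)$. Property $(\calib2)$ is contained in Proposition~\ref{prop:below}.

(b) Let $w$ be a competitor of $u^0$. Then $c_w(x,y)=0$ for $x\in\Omega^c$, so only $\Omega\times\R^n$ contributes to~\eqref{calibration:short}. Integrating first in $y$, as allowed by~\ref{R3}, gives
\begin{equation}\label{null}
\calib(w)-\calib(u^0)=\int_\Omega\int_{u^0(x)}^{w(x)}\op(u^t)(x)\big|_{t=t(x,\lambda)}\d\lambda\d x .
\end{equation}
The integrand is nonnegative for $\lambda\ge u^0(x)$ and nonpositive for $\lambda\le u^0(x)$. The oriented inner integral is therefore nonnegative, which proves $(\calib3')$. Minimality follows from~\eqref{minimality}.

(c) Now the integrand in~\eqref{null} vanishes, which proves $(\calib3)$. The last assertion is part (b), applied with any $t\in I$ in place of $t_0$.
\end{proof}

\begin{remark}
If $w=u^t$ is a leaf, then each $\theta_r$ is constant and \eqref{touching} is an equality. Thus $\calib(u^t)=\energy(u^t)$ for every admissible leaf, which recovers \cite[Proposition~2.4]{CEF2}.
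\end{remark}

\begin{remark}
Since one deformation serves all points at once, it does not matter that they interact in pairs. Let $G(x_1,\dots,x_m,a_1,\dots,a_m)$ be invariant under permutations of the pairs $(x_i,a_i)$, with $\partial_{a_1}G$ nonincreasing in each of $a_2,\dots,a_m$. In the definitions of $\energy$, $\op$, and $\calib$, replace $1/2$ by $1/m$, $\domain$ by $(\R^n)^m\setminus(\Omega^c)^m$, $x$ by $x_1$, and $y$ by $(x_2,\dots,x_m)$. Then \eqref{touching} holds for the same reason, \eqref{chain} has $m$ terms, and Theorem~\ref{thm:main} follows as above.
\end{remark}

\appendix

\section{Principal values for the fractional Laplacian}\label{app:pv}

We check \ref{R2} and \ref{R3} for the model~\eqref{model}, when $u^t(x)$ is bounded and $C^2$ in $(x,t)$, as in~\cite{CEF1}. The leaves have finite energy, being bounded and locally Lipschitz. Let $w$ be a continuous function of finite energy, with graph in $\region$ and equal to $u^{t_0}$ in $\Omega^c$.

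First, $w$ lies below some leaf. This is clear if $I$ has a largest element. Otherwise, the open sets $\{u^t>w\}$ increase with $t$ and cover the compact set $\overline\Omega$. In the same way, $w$ lies above some leaf. Hence the parameters $t(x,\lambda)$ which contribute to~\eqref{calibration} stay in a compact interval $J\subset I$.

Restrict \eqref{calibration} to $\{|x-y|>\varepsilon\}$. The triple integral then converges absolutely, and Fubini's theorem gives \eqref{null} with $\op$ replaced by the corresponding truncated operator $\op_\varepsilon$. The linear term in the Taylor expansion of $u^t$ at $x$ integrates to zero over $\{\varepsilon<|x-y|<1\}$. Thus $\op_\varepsilon(u^t)(x)$ is bounded uniformly in $x\in\Omega$, $t\in J$, and $\varepsilon\in(0,1)$, and it tends to $\op(u^t)(x)$ as $\varepsilon\to0$. By dominated convergence, the principal value in~\eqref{calibration} exists and satisfies~\eqref{null}.

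\section{The nonlocal total variation and other nonsmooth Lagrangians}\label{app:tv}

Let $G=g(x,y,a-b)$ be pairwise symmetric, with $g$ finite and convex in its last variable. Let $g'$ be the mean of the two one-sided derivatives in that variable, and define $\partial_aG:=g'(x,y,a-b)$. For the total variation $G=|a-b|K(x-y)$, this is $\operatorname{sign}(a-b)K(x-y)$, with $\operatorname{sign}0=0$. Then \eqref{ellipticity} holds, and $g'(y,x,-z)=-g'(x,y,z)$.

Condition~\ref{R1} was used only to compute the derivatives in \eqref{touching} and \eqref{chain}. For fixed $(x,y)$, both functions being differentiated are Lipschitz in $r$, so it suffices that the two formulas hold for almost every $r$.

For \eqref{touching}, this is the monotone substitution $\lambda=w_r(x)$ in the integral of a bounded Borel function. For \eqref{chain}, put $f(r):=w_r(x)-w_r(y)$. The convex function $g(x,y,\cdot)$ has at most countably many corners, and the usual chain rule applies when $f(r)$ is not one of them. Almost everywhere on the preimage of the corners we have $f'=0$, and then both sides of~\eqref{chain} vanish.

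Therefore Theorem~\ref{thm:main} holds for these Lagrangians, and also for their sums with Lagrangians satisfying \eqref{symmetry}, \eqref{ellipticity}, and~\ref{R1}.

\end{document}
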